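\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ov}{\overline}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Corner Recognition in General M-Polyfolds:\\
Tangent Cones and the Degeneracy Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A local model of an M-polyfold lies in a partial quadrant
$C=[0,\infty)^n\oplus W$, so that at every point $x$ one can count the
number $d_C(x)$ of vanishing coordinates. The problem of corner recognition
asks what this number has to do with the sc-smooth structure. Hofer,
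Wysocki and Zehnder have given the following answers.\\

\noindent $\bullet$ If the local models are open sets in splicing cores,
then $d_C(x)$ is the same in all charts, \cite[Theorem 3.11]{HWZ1}. This
remains true for sc-smooth retracts which lie in a suitable position in
$C$, \cite[Theorem 1.19]{HWZ2}, and for the tame retracts of \cite{HWZ3}.
See also \cite{FFGW}.\\

\noindent $\bullet$ For general retracts the count depends on the chart, as
the diagonal in $[0,\infty)^2$ shows. The degeneracy index $d_X(x)$ of a
general M-polyfold $X$ is therefore defined in \cite{HWZ3} as the minimum
over all charts. At a smooth point there is also an invariantly defined
cone $C_xX\subset T_xX$. Let $\kappa(x)$ be the codimension of its largest
linear subspace. By \cite[Theorem 2.3]{HWZ3} one has
$\kappa(x)\leq d_X(x)$, and $C_xX$ is a partial quadrant provided equality
holds.\\

The present paper treats the problem for arbitrary M-polyfolds, with no
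condition on the retractions. We write $X_m$ for the level $m$ of $X$, and
$X^m$ for the M-polyfold obtained by discarding the levels below $m$. The
results are these.\\

\noindent $\bullet$ At every point $x\in X_1$ the cone $C_xX$ is a partial
quadrant. In every chart and for every retraction $r$, the count of the
vanishing coordinates is replaced by the trace formula
$$\kappa(x)=\sum_{i:\,x_i=0}\frac{\partial r_i}{\partial x_i}(x)$$
(Theorem \ref{cone}). For a splicing all the summands are equal to $1$.\\

\noindent $\bullet$ Corners are recognized after a shift by one level. The
M-polyfold $X^1$ has an atlas in which the number of vanishing coordinates
equals $\kappa$ at every point of every chart, and $d_{X^m}=\kappa$ on
$X_{m+1}$ for all $m\geq1$ (Theorem \ref{corner}).\\

\noindent $\bullet$ The boundary is recognized without any shift. The set
$\{d_X\geq1\}$ is the closure in $X$ of the set $\{\kappa\geq1\}$ (Theorem
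\ref{boundary}).\\

\noindent $\bullet$ For corners the shift is necessary. It can happen that
$\kappa\leq1$ everywhere, while $d_X(x)$ is as large as we please at a
smooth point with $\kappa(x)=0$. Theorem \ref{triples} determines all
possible combinations of $\kappa(x)$, of the upper limit of $\kappa$ at
$x$, and of $d_X(x)$.\\

\noindent $\bullet$ These results cannot be reduced to the tame case by a
better choice of charts. There are two-dimensional M-polyfolds $X$ for
which no $X^m$ admits a tame atlas. Their interior is an open half-plane,
and their boundary can be a single point or a Cantor set (Theorem
\ref{wild} and Corollary \ref{nontame}).\\

As applications we show that the second of the two axioms of a tame
retraction follows from the first, and that the image of every
$\ssc^+$-retraction is a classical manifold with corners.

The positive results are proved by removing superfluous inequalities
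$x_j\geq0$ from a chart. On the retract the coordinates in question solve a
fixed point equation. This equation is contracting only on neighborhoods of
level $1$, which explains the shift. The same loss occurs in Filippenko's
implicit function theorem for finite-dimensional targets, \cite{Fi}. For
the boundary we avoid it by stopping the iteration after a finite number of
steps which depends on the point.

\section{Sc-Calculus on Partial Quadrants}
This section fixes the notation and provides two criteria for
sc-smoothness, together with a fixed point lemma.

\subsection{Retracts and the Degeneracy Index}
For sc-Banach spaces and $\ssc^k$-maps we follow \cite{HWZ1}. The norm of
$E_m$ is $|\cdot|_m$. A partial quadrant is written as
$C=[0,\infty)^n\oplus W\subset E=\R^n\oplus W$. The first $n$ coordinates
of $x\in E$ are $x_1,\ldots,x_n$, the standard basis of $\R^n$ is
$e_1,\ldots,e_n$, and $\partial_jf(x)=Df(x)e_j$. For $x\in C$ we set
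$$I(x)=\{i\ |\ x_i=0\},\qquad d_C(x)=\#I(x).$$
Inequalities between vectors or matrices are meant entry by entry.
Throughout, $U$ is a relatively open subset of $C$.

Besides the chain rule we use the following facts from
\cite[Propositions 2.2--2.4]{HWZ2}. An $\ssc^k$-map $U\to F$ induces an
$\ssc^k$-map $U^1\to F^1$ and $C^k$-maps $U_{m+k}\to F_m$ for all $m$. A
map which induces $C^\infty$-maps $U_m\to F_m$ for all $m$ is sc-smooth.

An {\bf sc-smooth retraction} is an sc-smooth map $r:U\to U$ satisfying
$r\circ r=r$. With $O=r(U)$, the triple $(O,C,E)$ is called a
{\bf retract}. Open subsets of $O$ are again retracts. A map $f$ defined on
$O$ is sc-smooth if $f\circ r$ is, and the tangent space at $x\in O_1$ is
$T_xO=Dr(x)E_0$. These notions do not depend on $r$. As in \cite{HWZ3}, an
{\bf M-polyfold} is a paracompact Hausdorff space with a maximal atlas of
sc-smoothly compatible charts onto retracts.

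\begin{defn}[\cite{HWZ3}]
The {\bf degeneracy index} $d_X(x)$ is the minimum of $d_C(\varphi(x))$
over all charts $\varphi$ around $x$. The {\bf boundary} of $X$ is
$\partial X=\{x\in X\ |\ d_X(x)\geq1\}$.
\end{defn}

Since $d_C$ is upper semicontinuous, so is $d_X$. We shall produce new
charts by enlarging the quadrant.

\begin{lem}\label{enlarge}
Let $(O,C,E)$ be a retract and $N$ a relatively open subset of a partial
quadrant $\widetilde C\supset C$ in $E$. Assume that $R:N\to E$ is
sc-smooth, has its values in $O$, and is the identity on $O\cap N$. Then
$(O\cap N,\widetilde C,E)$ is a retract, and the identity map is an
sc-diffeomorphism between it and $(O\cap N,C,E)$.
\end{lem}
\begin{proof}
The map $R$ retracts the relatively open set $R^{-1}(N)$ onto $O\cap N$.
The identity map is sc-smooth in both directions because both retractions
are sc-smooth maps into $E$.
\end{proof}

\subsection{Criteria for Sc-Smoothness}
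Apart from the continuity on level $0$, all conditions in the definition of
an sc-smooth map are local in the topology of level $1$. For functions we
make these conditions explicit. By a {\bf slice} we mean a
finite-dimensional subspace $L$ satisfying $\R^n\subset L\subset E_\infty$.

\begin{defn}
Let $\Omega$ be open in $C_1=C\cap E_1$ and put $\Omega_k=\Omega\cap E_k$.
A function $f:\Omega\to\R^a$, continuous on level $1$, is called
{\bf regular} if it is $C^\infty$ on $\Omega\cap L$ for every slice $L$,
and if for every $k\geq1$ the resulting derivative
$D^kf:\Omega_\infty\times(E_\infty)^k\to\R^a$ extends continuously to
$\Omega_k\times(E_{k-1})^k$.
\end{defn}

Regularity is a local property. The usual formulas of calculus hold on
slices. By density they persist wherever all their terms have continuous
extensions, and we shall use this without further comment.

\begin{lem}\label{reg}
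A function $f:U\to\R^a$ is sc-smooth if and only if it is continuous on
$U_0$ and regular on $U_1$.
\end{lem}
\begin{proof}
Put $\Phi_0=f$. If $f$ is sc-smooth, then it is $C^k$ on $U_k$ and hence
smooth on slices. The recursion
$$\Phi_{k+1}(x,h,h_1,\ldots,h_k)=D\Phi_k(x,h_1,\ldots,h_k)(h,0,\ldots,0)$$
defines sc-smooth maps $\Phi_k:U^k\oplus(E^{k-1})^k\to\R^a$, $k\geq1$,
which extend $D^kf$.

Conversely, let $\Phi_k$ be the continuous extension of $D^kf$, viewed as
an $\ssc^0$-map on $U^k\oplus(E^{k-1})^k$. For $z=(x,h_1,\ldots,h_k)$ and
$\zeta=(\delta x,\delta h_1,\ldots,\delta h_k)$ set
$$\Psi_k(z)\zeta=\Phi_{k+1}(x,\delta x,h_1,\ldots,h_k)
+\sum_i\Phi_k(x,h_1,\ldots,\delta h_i,\ldots,h_k).$$
This expression is jointly continuous for $z$ on level $1$ and $\zeta$ on
level $0$. The identity
$\Phi_k(z+\zeta)-\Phi_k(z)=\int_0^1\Psi_k(z+s\zeta)\zeta\,ds$ holds for
nearby smooth points $z$ and $z+\zeta$, and therefore on level $1$. The
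vectors $\zeta/|\zeta|_1$ lie in a compact set of level $0$, so that
$$\frac{1}{|\zeta|_1}\int_0^1[\Psi_k(z+s\zeta)-\Psi_k(z)]\zeta\,ds\to0
\quad\text{as }|\zeta|_1\to0.$$
Thus every $\Phi_k$ is $\ssc^1$, with $D\Phi_k=\Psi_k$. If all $\Phi_k$ are
$\ssc^j$, the formula for $\Psi_k$ shows that all $T\Phi_k$ are $\ssc^j$.
By induction all $\Phi_k$ are sc-smooth.
\end{proof}

The second criterion will be needed for the examples.

\begin{lem}\label{crit}
An $\ssc^1$-map $f:U\to F$ which induces $C^\infty$-maps $U_{m+1}\to F_m$
for all $m\geq0$ is sc-smooth.
\end{lem}
\begin{proof}
It suffices to show that $Tf$ satisfies the same assumptions. The map
$Tf:U_{m+2}\oplus E_{m+1}\to F_{m+1}\oplus F_m$ is $C^\infty$. Its
derivative at $(x,h)$ in the direction $(\delta x,\delta h)$ is
$$\bigl(Df(x)\delta x,\ d^2f(x)(\delta x,h)+Df(x)\delta h\bigr),$$
where $d^2f$ is the second derivative of $f:U_{m+1}\to F_m$. This formula
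defines a continuous map from
$U_{m+2}\oplus E_{m+1}\oplus E_{m+1}\oplus E_m$ to $F_{m+1}\oplus F_m$.
Hence $Tf$ is $\ssc^1$.
\end{proof}

\subsection{Fixed Points}
Let $J$ be a finite set and $C'$ a partial quadrant. We denote the points
of $[0,\infty)^J\oplus C'$ by $(\xi,w)$.

\begin{lem}\label{fix}
Let $p$ be a regular function with values in $[0,\infty)^J$, defined near
$(0,w_0)$ in $[0,\infty)^J\oplus C'_1$. Assume that $p(0,w_0)=0$ and
$\partial_\xi p(0,w_0)v<v$ for some $v\in(0,\infty)^J$. Give $\R^J$ the
norm $\|\xi\|=\max|\xi_j|/v_j$. Then there exist $\theta\in(0,1)$, a box
${\mathcal B}=\{0\leq\xi\leq\epsilon v\}$ with $\epsilon>0$, and an open
neighborhood $V$ of $w_0$ in $C'_1$, such that
$$p({\mathcal B}\times V)\subset{\mathcal B}\qquad\text{and}\qquad
\|\partial_\xi p\|\leq\theta\ \text{ on }{\mathcal B}\times V.$$
The unique fixed point $\tau(w)\in{\mathcal B}$ of $p(\cdot,w)$ is a
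regular function of $w\in V$.
\end{lem}
\begin{proof}
The matrix $\partial_\xi p(0,w_0)$ is nonnegative because $p\geq0$. Hence
its norm is less than $1$, and by continuity
$\|\partial_\xi p\|\leq\theta<1$ on some ${\mathcal B}\times V$. We shrink
$V$ so that $\|p(0,w)\|<(1-\theta)\epsilon$. Then $p(\cdot,w)$ is a
contraction of ${\mathcal B}$, and $\tau$ is continuous. On slices $\tau$
is smooth by the classical implicit function theorem, applied to a local
smooth extension of $p$ beyond the finite-dimensional quadrant.

Differentiating $\tau(w)=p(\tau(w),w)$, we see that
$(1-\partial_\xi p)D^k\tau(w)(h_1,\ldots,h_k)$ is a sum of terms
$D^jp(\tau(w),w)(\ldots)$ with $j\leq k$. Their arguments have the form
$(0,h_i)$ or $(D^l\tau(w)(h_{i_1},\ldots,h_{i_l}),0)$ with $l<k$. The
required extension of $D^k\tau$ follows by induction on $k$.
\end{proof}

\section{Corners and Boundary Points of Retracts}
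In this section we prove the recognition theorems. We begin with the
linearized problem, then remove superfluous inequalities on level $1$, and
finally on level $0$.

\subsection{Tangent Cones}
The following notions are introduced in \cite{HWZ3} at smooth points. They
make sense at all points of level $1$.

\begin{defn}
Let $(O,C,E)$ be a retract and $x\in O_1$. The {\bf tangent cone} and the
{\bf reduced tangent space} at $x$ are
$$C_xO=\{h\in T_xO\ |\ h_i\geq0\text{ for all }i\in I(x)\},\qquad
T^R_xO=C_xO\cap(-C_xO).$$
The {\bf tangential index} is $\kappa(x)=\dim(T_xO/T^R_xO)$.
\end{defn}

Suppose that an $\ssc^1$-function $g:U\to[0,\infty)$ vanishes at
$x\in U_1$. Then $Dg(x)h\geq0$ whenever $h_j\geq0$ for all $j\in I(x)$,
first for $h\in E_1$ and then by density for $h\in E_0$. Consequently,
\begin{equation}\label{min}
Dg(x)h=\sum_{j\in I(x)}\partial_jg(x)\,h_j
\qquad\text{and}\qquad\partial_jg(x)\geq0.
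\end{equation}
Let $f:O\to O'$ be sc-smooth. Applying \eqref{min} to the coordinates of
$f\circ r$ which vanish at $x$, we obtain $Tf(x)C_xO\subset C_{f(x)}O'$.
This is the argument underlying \cite[Theorem 3.11]{HWZ1}. It shows that
$C_xX$, $T^R_xX$ and $\kappa(x)$ are well defined for $x\in X_1$, for every
M-polyfold $X$. Evidently $\kappa\leq d_X$ on $X_1$.

\begin{thm}[{\bf Tangent Cones}]\label{cone}
Let $X$ be an M-polyfold and $x\in X_1$. There is an isomorphism
$T_xX\to\R^{\kappa(x)}\oplus T^R_xX$ which maps $C_xX$ onto
$[0,\infty)^{\kappa(x)}\oplus T^R_xX$, and which is an sc-isomorphism if
$x$ is smooth. In every chart and for every retraction $r$ onto its image,
\begin{equation}\label{trace}
\kappa(x)=\sum_{i\in I(x)}\partial_ir_i(x).
\end{equation}
\end{thm}

\begin{proof}
We work in a chart and put $I=I(x)$ and
$P=P(x)=(\partial_jr_i(x))_{i,j\in I}$. Subscripts denote restrictions to
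sets of indices. By \eqref{min},
\begin{equation}\label{P}
P\geq0\qquad\text{and}\qquad(Dr(x)h)_I=Ph_I\quad\text{for all }h\in E.
\end{equation}
Since $Dr(x)$ is a projection, so is $P$. The map $h\mapsto h_I$ sends
$T_xO$ onto the range of $P$ and has the kernel $T^R_xO$. Hence $\kappa(x)$
is the rank of $P$, which equals its trace. This is \eqref{trace}.

Call $J\subset I$ {\bf contracting} if $P_{JJ}v<v$ for some
$v\in(0,\infty)^J$. The empty set is contracting. The structure of
nonnegative idempotent matrices is classical, see Flor \cite{Fl}. We give a
direct proof of the version we need.

\begin{lem}\label{matrix}
Let $J$ be contracting and $K=I\setminus J$. There is a matrix $B\geq0$
such that $h_J=Bh_K$ for all $h$ in the range of $P$. If $J$ is a maximal
contracting set, then $h\mapsto h_K$ maps this range isomorphically onto
$\R^K$.
\end{lem}
\begin{proof}
The matrix $P_{JJ}$ is a contraction in the norm $\max|\xi_j|/v_j$, so that
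$B=(1-P_{JJ})^{-1}P_{JK}$ is nonnegative by the Neumann series. From $Ph=h$
we get $h_J=Bh_K$.

Define $\iota:\R^K\to\R^K\oplus\R^J$ by $\iota\xi=(\xi,B\xi)$, and put
$S=P_{KK}+P_{KJ}B$. Then $P\iota\xi=(S\xi,B\xi)$. This vector lies in the
range of $P$, whence $P\iota=\iota S$ and $S^2=S$. If $S\neq1$, its trace
is less than $\#K$, so that $S_{ii}<1$ for some $i\in K$. The vector
$v'=\iota e_i+\epsilon(0,v)$ is positive on $J\cup\{i\}$ and zero
elsewhere. For small $\epsilon>0$ it satisfies
$$(Pv')_J=Be_i+\epsilon P_{JJ}v<v'_J,\qquad
(Pv')_i=S_{ii}+O(\epsilon)<1=v'_i.$$
Thus $J\cup\{i\}$ is contracting. For maximal $J$ we conclude that $S=1$
and that the range of $P$ is $\iota(\R^K)$.
\end{proof}

Take $J$ maximal. By the lemma, $\#K=\kappa(x)$ and
$C_xO=\{h\in T_xO\ |\ h_K\geq0\}$. For $i\in K$ we view
$\iota e_i\in\R^I$ as a vector in $E_\infty$ and put $b_i=Dr(x)\iota e_i$.
Then $(b_i)_K=e_i$, and
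$$h\mapsto\Bigl(h_K,\ h-\sum_{i\in K}h_ib_i\Bigr)$$
is the desired isomorphism. If $x$ is smooth, the vectors $b_i$ are smooth
and it is an sc-isomorphism.
\end{proof}

\subsection{Recognizing Corners}
The inequalities indexed by $J$ are redundant in the tangent cone. After a
shift they can be removed from the chart as well.

\begin{thm}[{\bf Corner Recognition}]\label{corner}
Let $X$ be an M-polyfold. Then $X^1$ is covered by charts $\varphi$
satisfying
$$d_C(\varphi(y))=\kappa(y)\quad\text{for all $y$ in the domain of
$\varphi$.}$$
For every $m\geq1$ we have $d_{X^m}=\kappa$ on $X_{m+1}$. The functions
$\kappa$ and $d_X-\kappa$ are upper semicontinuous in the topology of
$X_1$.
\end{thm}

\begin{proof}
Let $x\in X_1$. We choose a chart $(O,C,E)$ of $X$ in which
$d_C(x)=d_X(x)$, and take $I=J\cup K$ as above, with $J$ maximal. Write
$C=[0,\infty)^J\oplus C'$ and $x=(0,w_0)$. In view of Lemma \ref{reg}, we
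may apply Lemma \ref{fix} to $p=r_J$ and obtain ${\mathcal B}$, $V$ and
$\tau$. By Lemma \ref{reg} for the shifted scale, $\tau$ is sc-smooth on
the open subset $V$ of $(C')^1$. Set
$$\widetilde C=\R^J\oplus(C')^1,\qquad N=\{\xi<\epsilon v\}\times V,\qquad
R(\xi,w)=r(\tau(w),w).$$
The map $R:N\to E^1$ is sc-smooth and has its values in $O_1$. If
$(\xi,w)\in O_1\cap N$, then $\xi\in{\mathcal B}$ is a fixed point of
$p(\cdot,w)$, so that $\xi=\tau(w)$ and $R(\xi,w)=(\xi,w)$. By Lemma
\ref{enlarge}, $(O_1\cap N,\widetilde C,E^1)$ defines a chart of $X^1$.

Let $y\in O_1$ be close to $x$ on level $1$. Then $I(y)\subset I$, and we
claim that
\begin{equation}\label{count}
\kappa(y)=\#(K\cap I(y))=d_{\widetilde C}(y).
\end{equation}
The bound $\|\partial_\xi p\|\leq\theta$ shows that $J\cap I(y)$ is
contracting for $P(y)$. By the first part of Lemma \ref{matrix}, the rank
of $P(y)$ is at most $\#(K\cap I(y))$. On the other hand, the vectors
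$Dr(y)\iota e_i\in T_yO$ are close to $b_i$, so that the functionals
$h\mapsto h_i$, $i\in K$, are independent on $T_yO$. Those with $i\in I(y)$
vanish on $T^R_yO$. This proves \eqref{count}. Restricting the chart, we
obtain the first assertion and the upper semicontinuity of $\kappa$.
Moreover,
$$d_X(y)-\kappa(y)\leq\#(J\cap I(y))\leq\#J=d_X(x)-\kappa(x).$$

The charts just found induce charts of $X^m$, whence $d_{X^m}\leq\kappa$ on
$X_m$ for $m\geq1$. By \eqref{trace}, the tangential index of $X^m$ is the
restriction of $\kappa$ to $X_{m+1}$. Hence $\kappa\leq d_{X^m}$ on
$X_{m+1}$.
\end{proof}

\subsection{Recognizing the Boundary}
We now return to the unshifted space $X$. The next result concerns all its
points, including those at which there is no tangent space.

\begin{thm}[{\bf Boundary Recognition}]\label{boundary}
For every M-polyfold $X$, the boundary $\partial X$ is the closure in $X$
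of the set $\{y\in X_1\ |\ \kappa(y)\geq1\}$.
\end{thm}

The theorem will be deduced from an extension result for nonnegative
functions.

\begin{prop}\label{extend}
Let $V$ be relatively open in a partial quadrant $C'$, let $0<a\leq1/2$,
and let $p:[0,a)\oplus V\to[0,a)$ be sc-smooth. Assume that
$\partial_tp(0,w)<1$ for all $w\in V_1$ satisfying $p(0,w)=0$. Then there
is an sc-smooth function $f:(-a,a)\oplus V\to[0,\infty)$ such that
$f(t,w)=t$ whenever $t\geq0$ and $p(t,w)=t$.
\end{prop}

\begin{proof}
{\it Step 1: Construction.} Put
$$q(w)=p(0,w),\qquad\delta(t,w)=t^2+q(w)^2<1,\qquad Z=\{\delta=0\}.$$
We fix three smooth functions. The function $\chi:\R\to[0,1]$ equals $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$. The function
$\eta:[0,\infty)\to[0,2]$ satisfies $\eta(s)=s$ on $[0,1]$. The function
$\omega\geq0$ has its support in $[-1,1]$ and satisfies
$\sum_{N\in\Z}\omega(s-N)=1$. On the complement of $Z$ define
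$$u_0=\begin{cases}t\,\chi(p(t,w)/t),&t>0,\\0,&t\leq0,\end{cases}
\qquad\quad u_{N+1}=p(u_N,w),$$
$$g=\sum_{N\geq0}\omega(\delta^{-1}-N)\,u_N,\qquad\quad
f=\delta^{1/4}\,\eta(\delta^{-1/4}g).$$
On $Z$ we set $f=g=0$. Near a point $(0,w)$ with $q(w)>0$ the function
$u_0$ vanishes identically. The sum is locally finite, and hence all these
functions are sc-smooth off $Z$. Since $0\leq f\leq2\delta^{1/4}$, the
function $f$ is continuous on level $0$ everywhere.

If $p(t,w)=t>0$, then all $u_N$ are equal to $t$, so that
$g=t\leq\delta^{1/4}$ and $f=t$. If $p(0,w)=0$, then $(0,w)\in Z$ and
$f=0$. By Lemma \ref{reg} it remains to show that $f$ is regular near every
point $(0,w_0)\in Z$ of level $1$.

\medskip
{\it Step 2: Comparison with the fixed point.} Lemma \ref{fix} provides
$\theta<1$, an interval $[0,\epsilon]$, a level $1$ neighborhood $V'$ of
$w_0$, and the regular function $\tau$. We have $\tau\leq q/(1-\theta)$.
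Put $\Omega=(-\epsilon,\epsilon)\times V'$ and $y_N=u_N-\tau$. On
$\Omega\setminus Z$,
\begin{equation}\label{zero}
|y_N|\leq\theta^N|y_0|\leq c\,\theta^N\delta^{1/2}
\qquad\text{and}\qquad0\leq u_N,\ \tau\leq c\,\delta^{1/2}
\end{equation}
with a constant $c$. After shrinking $\Omega$ we therefore have $f=g$ on
$\Omega$. The function $G=g-\tau$ is continuous on $\Omega$, vanishes on
$Z$, and is regular off $Z$. We claim that for every $k\geq1$,
\begin{equation}\label{flat}
D^kG(z_\nu)(h^\nu_1,\ldots,h^\nu_k)\to0
\end{equation}
whenever $z_\nu=(t_\nu,w_\nu)\in\Omega_k\setminus Z$ converges on level $k$
to a point of $Z\cap\Omega$ and the $h^\nu_i$ converge on level $k-1$.

Assume the claim. Then $D^kG$, extended by zero over $Z$, has the
continuity required of a regular function. On a slice, $G$ and all its
derivatives tend to zero at $Z$. The mean value theorem, applied on a
segment beyond its last point in $Z$, shows that each of them is
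differentiable at the points of $Z$ with derivative zero. Thus $G$ is
regular, and so is $f=G+\tau$.

\medskip
{\it Step 3: Proof of the claim.} For $S\subset\{1,\ldots,k\}$ let $D_S$
denote the derivative at $z_\nu$ in the directions $h_i^\nu$, $i\in S$. Put
$\delta_\nu=\delta(z_\nu)$ and fix $\vartheta\in(\theta,1)$. We call a
quantity {\it small} if it is bounded by $c\,\delta_\nu^{-c}\vartheta^N$
with $c$ independent of $\nu$ and $N$. Sums and products of small
quantities are small. We write $o(1)$ for a quantity tending to $0$ as
$\nu\to\infty$, uniformly in $N$. We shall prove by induction on $\#S$ that
\begin{equation}\label{small}
D_Sy_N=\begin{cases}\text{small}&\text{if }\#S<k,\\
\text{small}+o(1)&\text{if }\#S=k.\end{cases}
\end{equation}

For $S=\emptyset$ this follows from \eqref{zero}. Next we check it for
$N=0$ and all $S$. The numbers $D_S\tau$ are bounded since $\tau$ is
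regular. Unless $u_0$ vanishes near $z_\nu$, we have $t_\nu>0$ and
$p(z_\nu)\leq2t_\nu$. In this case
$q(w_\nu)\leq p(z_\nu)+\theta t_\nu\leq3t_\nu$, and so
$t_\nu^2\geq\delta_\nu/10$. Hence $D_Su_0=O(\delta_\nu^{-c})$.

Now let $S\neq\emptyset$. The chain rule gives
\begin{equation}\label{faa}
D_Su_{N+1}=\sum(\partial_t^jD_{S_0}p)(u_N,w_\nu)\,
D_{S_1}u_N\cdots D_{S_j}u_N.
\end{equation}
The sum runs over the subsets $S_0\subset S$ and the partitions
$\{S_1,\ldots,S_j\}$ of $S\setminus S_0$, and $D_{S_0}$ acts on the
variable $w$ only. The same identity holds with $\tau$ in place of $u_N$
and $u_{N+1}$. In both identities the coefficients are derivatives of $p$
of order at most $\#S\leq k$. They are evaluated on a compact set of level
$k$, in directions from a compact set of level $k-1$. They are therefore
bounded, and by \eqref{zero} corresponding coefficients differ by $o(1)$.
If $\#S<k$, one more $t$-derivative is available, so that this difference
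is $O(|y_N|)$ and hence small.

Substituting $D_{S_i}u_N=D_{S_i}\tau+D_{S_i}y_N$ in \eqref{faa} and
subtracting the identity for $\tau$, we find
$$D_Sy_{N+1}=\partial_tp(u_N,w_\nu)\,D_Sy_N+R_N.$$
Each term of $R_N$ is a bounded quantity multiplied either by a difference
of coefficients, or by a nonempty product of factors $D_{S_i}y_N$ with
$S_i\neq S$. By the induction hypothesis, $R_N$ has the form on the right
of \eqref{small}. So does $D_Sy_N$, because $\theta<\vartheta$ and
$$|D_Sy_N|\leq\theta^N|D_Sy_0|+\sum_{l<N}\theta^{N-1-l}|R_l|.$$

Finally, we apply the product rule to $G=\sum\omega(\delta^{-1}-N)y_N$. At
$z_\nu$ at most three indices $N$ contribute, and they satisfy
$N\geq\delta_\nu^{-1}-1$. The derivatives of $\omega(\delta^{-1}-N)$ are
$O(\delta_\nu^{-c})$. The derivative of $y_N$ of order $k$ is multiplied by
the undifferentiated factor $\omega\in[0,1]$. By \eqref{small}, the
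expression in \eqref{flat} is
$O(\delta_\nu^{-c}\vartheta^{1/\delta_\nu})+o(1)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
The set $\partial X$ is closed and contains $\{\kappa\geq1\}$. Let $x$ lie
outside the closure of the latter set. We choose a chart $(O,C,E)$ around
$x$ in which $d_C(x)=d_X(x)$ and $\kappa=0$ on $O_1$, together with a
retraction $r:U\to U$ onto $O$. Suppose that $d_C(x)\geq1$, say $x_1=0$,
and write the points of $C=[0,\infty)\oplus C'$ as $(t,w)$.

If $z\in U_1$ and $r_1(z)=0$, then at $y=r(z)$ the matrix $P(y)$ has rank
zero. By \eqref{P} we get $Dr_1(y)=0$, and hence
$Dr_1(z)=Dr_1(y)Dr(z)=0$. Choose $a\leq1/2$ and $V$ with
$x\in[0,a)\oplus V\subset U$. Choose a smooth nondecreasing function
$\psi:[0,\infty)\to[0,a)$ with $\psi(s)=s$ on $[0,a/2]$. Proposition
\ref{extend} applies to $p=\psi\circ r_1$ and yields a function $f$.

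The set $N=\{(t,w)\ |\ |t|<a/2,\ w\in V,\ f(t,w)<a\}$ is an open
neighborhood of $x$ in $\R\oplus C'$. On it the map
$$R(t,w)=r(f(t,w),w)$$
is sc-smooth, has its values in $O$, and fixes $O\cap N$. Lemma
\ref{enlarge} gives a chart in which $x$ has only $d_X(x)-1$ vanishing
coordinates. This contradiction shows that $d_X(x)=0$.
\end{proof}

\subsection{Tame Retractions and Submanifolds}
In \cite{HWZ3} a retraction $r:U\to U$ is called {\bf tame} if it has two
properties.
\begin{itemize}
\item[(1)] $d_C(r(z))=d_C(z)$ for all $z\in U$.
\item[(2)] At every smooth point $x\in O$ the space $T_xO$ has an
sc-complement contained in $\{h\ |\ h_{I(x)}=0\}$.
\end{itemize}
An atlas is tame if its local models are images of tame retractions. The
retraction $(v,e)\mapsto(v,\pi_v(e))$ of a splicing satisfies (1), so that
the next statement includes \cite[Theorem 3.11]{HWZ1}.

\begin{prop}\label{tame}
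Property {\rm(1)} implies {\rm(2)}. It also implies $\kappa=d_C$ on $O_1$
and $d_O=d_C$ on $O$.
\end{prop}
\begin{proof}
We show that $P(x)=1$ for $x\in O_1$. Neighborhoods are taken on level $1$.
Assume first that $I(x)=\{i\}$, so that $P(x)$ is $0$ or $1$. By (1), the
function $r_i$ vanishes on $\{z_i=0\}$ near $x$. If $P(x)=0$, it follows
that $r_i(z)\leq z_i/2$ near $x$. But for small $s>0$ the point
$z=r(x+se_i)$ satisfies $r_i(z)=z_i>0$. Hence $P(x)=1$.

In general, let $I=I(x)$. For $i\in I$ let $F_i$ be the set of points $z$
with $I(z)=\{i\}$ in a small convex neighborhood of $x$. As $F_i$ is
connected, (1) gives an index $\sigma(i)\in I$ with
$I(r(z))=\{\sigma(i)\}$ on $F_i$. Applying the first case at $r(z)$ and
letting $z\to x$, we find $\partial_jr_j(x)=1$ for $j=\sigma(i)$. If
$\sigma(i)=\sigma(i')=j$ with $i\neq i'$, then $r_j$ vanishes on the
closures of $F_i$ and $F_{i'}$. One of these contains $x+se_j$ for small
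$s\geq0$, which contradicts $\partial_jr_j(x)=1$. So $\sigma$ is a
permutation, the projection $P(x)$ has the trace $\#I$, and $P(x)=1$.

This gives $\kappa=d_C$ on $O_1$, and by \eqref{P} the kernel of $Dr(x)$ is
a complement as in (2). An arbitrary $x\in O$ is a limit on level $0$ of
smooth points $z_\nu\in U$ with $d_C(z_\nu)=d_C(x)$. Then $r(z_\nu)\to x$
and $d_O(r(z_\nu))\geq\kappa(r(z_\nu))=d_C(x)$. By upper semicontinuity,
$d_O(x)=d_C(x)$.
\end{proof}

A retraction is an {\bf $\ssc^+$-retraction} if it defines an sc-smooth map
$U\to U^1$. The images of such retractions are the local models of
finite-dimensional submanifolds in \cite{HWZ3}, where they are shown to be
manifolds with corners under a tameness assumption. Theorem \ref{corner}
removes this assumption. The result is an analog with corners of Cartan's
theorem \cite{Ca} on smooth retractions.

\begin{thm}
The image $O$ of an $\ssc^+$-retraction is locally sc-diffeomorphic to
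relatively open subsets of finite-dimensional partial quadrants. It is thus
a smooth manifold with corners.
\end{thm}
\begin{proof}
Since $r$ equals its iterates, $r:U\to E^m$ is sc-smooth for every $m$.
Hence $O\subset E_\infty$ and the identity $O^1\to O$ is an
sc-diffeomorphism. The retraction $R$ in the proof of Theorem \ref{corner}
is again $\ssc^+$. We pass to it, absorb the nonvanishing coordinates of
the given point into $W$, and translate. So we may assume that the point is
$0$ and that $P(0)=1$.

The projection $\Pi=Dr(0)$ is compact, so that its range
$L\subset E_\infty$ is finite-dimensional. It preserves the first $n$
coordinates. Hence $L\cap C$ is a partial quadrant in $L$ and
$C=(L\cap C)\oplus\ker\Pi$. For every $k$ the map $r:U_k\to E_k$ is $C^k$.
By the implicit function theorem on level $1$, the equation
\begin{equation}\label{graph}
v=(1-\Pi)\,r(\xi+v),\qquad v\in\ker\Pi,
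\end{equation}
has for small $\xi\in L\cap C$ a unique small solution $v(\xi)$, of class
$C^1$. Every point of $O$ near $0$ solves \eqref{graph} and so lies on the
graph of $v$. In particular $r(\xi+v(\xi))=\Theta(\xi)+v(\Theta(\xi))$,
where $\Theta(\xi)=\Pi r(\xi+v(\xi))$. It follows that
$\Theta\circ\Theta=\Theta$ near $0$. Since $D\Theta(0)=1$, the map $\Theta$
is injective near $0$, and hence is the identity there. Thus $O$ coincides
near $0$ with the graph of $v$.

By \eqref{graph}, $v$ is continuous into every level. At the points $y$ of
the graph, $1-(1-\Pi)Dr(y)$ is invertible on level $1$ of $\ker\Pi$. It is
then invertible on all higher levels, because $Dr(y)$ maps into $E_\infty$.
The implicit function theorem on level $k$ shows that $v$ is $C^k$ into
$E_k$ for every $k$. So $\xi\mapsto\xi+v(\xi)$ is sc-smooth, with the
sc-smooth inverse $\Pi|O$.
\end{proof}

\section{M-Polyfolds without Tame Atlases}
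This section contains two constructions. The first shows that the shift in
Theorem \ref{corner} is necessary. The second shows that the charts of that
theorem cannot in general be chosen tame.

\subsection{Hidden Corners}
For $x\in X$ let $\ov\kappa(x)$ be the least integer which bounds $\kappa$
on $V\cap X_1$ for some neighborhood $V$ of $x$ in $X$. Theorem
\ref{boundary} says that $\ov\kappa(x)=0$ implies $d_X(x)=0$. Apart from
the obvious inequalities, there is no other relation between the three
indices.

\begin{thm}\label{triples}
A triple $(k,l,d)$ of nonnegative integers occurs as
$(\kappa(x),\ov\kappa(x),d_X(x))$ at a smooth point of some M-polyfold if
and only if $k\leq l\leq d$ and either $l\geq1$ or $d=0$.
\end{thm}

\begin{proof}
The conditions are necessary by $\kappa\leq d_X$, the upper semicontinuity
of $d_X$, and Theorem \ref{boundary}. The construction starts from a
sequence space version of the splicing in \cite[Example 1.22]{HWZ2}.

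\medskip
{\it Step 1: A family of half-lines.} Let $W_m$ be the space of sequences
$w=(w_j)_{j\geq0}$ with $|w|_m^2=\sum4^{mj}w_j^2<\infty$, with the standard
basis $(e_j)$. Choose a smooth function $b$ with support in $(-1,1)$ and
$\sum_{j\in\Z}b(s-j)^2=1$. Put $b_j(\sigma)=b(\sigma^{-1}-j)$ for
$\sigma>0$, and $b_j(0)=0$. For $\sigma\geq0$ define
$$\beta_\sigma=\sum_{j\geq0}b_j(\sigma)e_j,\qquad
u(\sigma,w)=\langle w,\beta_\sigma\rangle_{W_0},\qquad
\pi_\sigma w=u(\sigma,w)\beta_\sigma.$$
For $\sigma>0$ the vector $\beta_\sigma$ has norm $1$ in $W_0$ and is
supported on at most two consecutive indices.

The $C^s$-norm of $b_j$ is $O((j+1)^{2s})$, while for $|j-j'|\leq1$ the
operator $w\mapsto w_je_{j'}$ from $W_{m+1}$ to $W_m$ has norm at most
$2^{m-j}$. Hence $\sigma\mapsto\pi_\sigma$ is a $C^\infty$-map from
$[0,\infty)$ to ${\mathcal L}(W_{m+1},W_m)$. The $\pi_\sigma$ are also
uniformly bounded on each $W_m$. By density,
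$(\sigma,w)\mapsto\pi_\sigma w$ is $\ssc^0$. It is then $\ssc^1$, with the
derivative $\delta\sigma\,(\partial_\sigma\pi_\sigma)w+\pi_\sigma\delta w$,
and it is sc-smooth by Lemma \ref{crit}. The same argument applies to $u$.

Let $\eta$ be as in Proposition \ref{extend}. Let $\chi:\R\to[0,1]$ be
smooth, equal to $1$ on $(-\infty,-1/2]$ and to $0$ on $[-1/4,\infty)$. For
$\sigma>0$ and $t\geq0$ put
$$\Delta(\sigma,t,w)=\chi(u/\sigma)\,
\bigl(\sigma\eta(t/\sigma)-\sigma-u\bigr),$$
and put $\Delta=0$ for $\sigma=0$. The maps $\Delta$ and
$\Delta\beta_\sigma$ are $C^\infty$ on every level where $\sigma>0$. They
are continuous on level $0$, because $|\Delta|\leq\sigma+|u|$. Since
$|u|\leq2^{1-1/\sigma}|w|_1$, they vanish on a level $1$ neighborhood of
every level $1$ point with $\sigma=0$. They are therefore sc-smooth, and so
are
$$\Gamma=\sigma+u+\Delta,\qquad
H=\pi_\sigma w+\Delta\beta_\sigma=(\Gamma-\sigma)\beta_\sigma.$$
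For $\sigma>0$ we have
$\Gamma=(1-\chi)(\sigma+u)+\chi\sigma\eta(t/\sigma)\geq0$. Thus
$(\Gamma,H)(\sigma,\cdot,\cdot)$ maps $[0,\infty)\oplus W$ into the set
$Y_\sigma$, where
$$Y_\sigma=\{(t,(t-\sigma)\beta_\sigma)\ |\ t\geq0\}\ \text{ for }\sigma>0,
\qquad Y_0=\{(0,0)\}.$$
It fixes $Y_\sigma$. Indeed, for $\sigma>0$ we have $u=t-\sigma$ on
$Y_\sigma$, and $\chi(u/\sigma)\neq0$ forces $t<\sigma$, so that
$\Delta=0$. At the point of $Y_\sigma$ with $t=0$ we have
$\partial_t\Gamma=1$ if $\sigma>0$, and $\partial_t\Gamma=0$ if $\sigma=0$.

\medskip
{\it Step 2: Iteration.} The smooth function
$\phi(t)=e^{-1/t^2}\sin^2(\pi/t)\geq0$ has the zeros $0$ and $\pm1/j$,
$j\geq1$. Let $Y(n)\subset\R\oplus([0,\infty)\oplus W)^n$ consist of the
points $(t_0;t_1,w^1;\ldots;t_n,w^n)$ satisfying
$$(t_i,w^i)\in Y_{\sigma_i},\qquad\sigma_i:=\phi(t_{i-1}),\qquad
1\leq i\leq n.$$
It is the image of the sc-smooth retraction defined recursively by
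$$\tilde t_0=t_0,\qquad
(\tilde t_i,\tilde w^i)=(\Gamma,H)(\phi(\tilde t_{i-1}),t_i,w^i),$$
and all its points are smooth. By \eqref{trace}, $\kappa$ is the number of
indices $i\geq1$ with $t_i=0$ and $\sigma_i>0$. If $t_i=0$, then all later
$\sigma_j$ and $t_j$ vanish. Hence $\kappa\leq1$ on $Y(n)$.

Among the points with $\sigma_1,\ldots,\sigma_i>0$, let ${\mathcal P}_i$
($0\leq i\leq n$) consist of those with $t_i\in\{1,1/2,1/3,\ldots\}$, and
${\mathcal Q}_i$ ($1\leq i\leq n$) of those with $t_i=0$. In both cases all
later coordinates vanish. We have $\kappa=0$ on ${\mathcal P}_i$ and
$\kappa=1$ on ${\mathcal Q}_i$. Moving along $Y_{\sigma_i}$, we see that
every point of ${\mathcal Q}_i$ is a limit on level $1$ of points of
${\mathcal P}_i$. Also, every point of ${\mathcal P}_{i-1}$ is a limit on
level $0$ of points of ${\mathcal Q}_i$. To obtain these, perturb $t_{i-1}$
(and $w^{i-1}$ accordingly) so that $\sigma_i$ becomes small and positive,
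and take $(t_i,w^i)=(0,-\sigma_i\beta_{\sigma_i})$.

Let $y$ be a smooth point of a retract $M$. On the product $Y(n)\times M$
the index $\kappa$ is additive, and we claim that
\begin{equation}\label{excess}
d_{Y(n)\times M}-\kappa\geq n-i\quad\text{on }{\mathcal P}_i\times\{y\}
\text{ and on }{\mathcal Q}_i\times\{y\}.
\end{equation}
For ${\mathcal P}_n$ there is nothing to prove. The estimate passes from
${\mathcal P}_i$ to ${\mathcal Q}_i$ because the left side is upper
semicontinuous on level $1$, by Theorem \ref{corner}. It passes from
${\mathcal Q}_i$ to ${\mathcal P}_{i-1}$ because the degeneracy index is
upper semicontinuous on level $0$, while $\kappa$ drops by one.

\medskip
{\it Step 3: The triples.} If $k<l\leq d$, take
$$X=Y(d-l+1)\times\underbrace{Y(1)\times\cdots\times Y(1)}_{l-k-1}
\times[0,\infty)^k,$$
and let $x$ have a point of ${\mathcal P}_0$ in each factor $Y$ and $0$ in
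the last factor. Then $\kappa(x)=k$, $\ov\kappa(x)=l$ and $d_X(x)\leq d$.
Replace the $l-k-1$ middle entries by nearby points of ${\mathcal Q}_1$.
This gives points with $\kappa=l-1$, at which $d_X\geq d$ by
\eqref{excess}. Hence $d_X(x)=d$.

If $1\leq k=l\leq d$, take $X=Y(d-k+1)\times[0,\infty)^{k-1}$ and
$x\in{\mathcal Q}_1\times\{0\}$. Then $\kappa(x)=\ov\kappa(x)=k$, and
$d_X(x)=d$ by \eqref{excess}. The triple $(0,0,0)$ occurs on $\R$.
\end{proof}

\subsection{Prescribed Boundaries}
The discrepancy between $d_X$ and $\kappa$ in these examples disappears
after a shift. We now describe an obstruction to tameness which persists on
all levels.

\begin{thm}\label{wild}
Let $F$ be an sc-Banach space for which $F_0$ is a Hilbert space, and let
$A\neq F$ be a closed subset of $F$. There exist an sc-Banach space $W$ and
an sc-smooth retraction of the half-space $C=[0,\infty)\oplus F\oplus W$,
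with coordinates $(t,s,w)$, whose image $O$ has the following properties.
\begin{itemize}
\item[\rm(i)] $O\cap\{t>0\}$ is the graph of an sc-smooth map
$(0,\infty)\oplus F\to W$.
\item[\rm(ii)] $O\cap\{t=0\}=\{0\}\times A\times\{0\}$.
\item[\rm(iii)] At every $x\in O_1\cap\{t=0\}$ we have
$T_xO=\R\oplus F\oplus\{0\}$ and $\kappa(x)=1$.
\end{itemize}
\end{thm}

\begin{proof}
The graph will escape to infinity as $t\to0$ with $s\notin A$. It does so
in many small steps, first in the high norms and then in the lower ones.
The retraction is allowed to take a step only if its argument has already
taken the preceding ones.

\medskip
{\it Step 1: The data.} The space $F_0$ is separable. We choose open balls
$B_\nu\subset F_0$, $\nu\geq1$, whose closed concentric doubles miss $A$,
such that every point of $F\setminus A$ lies in infinitely many of them.

We enumerate the triples of integers $(\nu,\mu,i)$ with $\nu\geq1$ and
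$0\leq\mu,i\leq\nu$ by $n=1,2,\ldots$, and identify $n$ with its triple.
The triples with a given $\nu$ form a {\bf block}. The blocks are listed by
increasing $\nu$, and within a block $(\mu,i)$ decreases lexicographically
from $(\nu,\nu)$ to $(0,0)$. For $n$ in the block $\nu$ choose a smooth
radial function $\phi_n:F_0\to[0,1]$, equal to $1$ on $B_\nu$ and supported
in the doubled ball. We arrange that $\phi_j=1$ on the support of $\phi_n$
whenever $j<n$ lies in the same block. Every derivative of $\phi_n$ is
bounded.

Fix smooth functions $\alpha,\gamma:\R\to[0,1]$ such that $\alpha=1$ on
$(-\infty,1/2]$, $\alpha=0$ on $[1,\infty)$, $\gamma=0$ near $0$, and
$\gamma=1$ outside $(-1/2,1/2)$. Starting from $\epsilon_1=1$ we define
recursively, for $n=(\nu,\mu,i)$,
$$\Lambda_n=2^n\epsilon_n^{-n}\|\phi_n\|_{C^n},\qquad
a_n=2^{-i}\Lambda_n^{-\mu},\qquad
h_n(t,s)=a_n\,\phi_n(s)\,\alpha(t/\epsilon_n),$$
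and choose $0<\epsilon_{n+1}\leq\epsilon_n/2$ so small that the function
$$g_n(t,s,w_n)=\epsilon_{n+1}\,
\gamma\Bigl(\frac{w_n-h_n(t,s)}{a_n}\Bigr)$$
has $C^n$-norm at most $2^{-n}$. All $C^k$-norms refer to level $0$.

Let $W_m$ be the space of sequences with
$|w|_m^2=\sum\Lambda_n^{2m}w_n^2<\infty$, with the standard basis $(e_n)$.
This is an sc-structure, since $\Lambda_n\geq2^n$. For $z=(t,s,w)\in C$ put
$$\tilde t(z)=t+\sum_ng_n(t,s,w_n),\qquad H_n(z)=h_n(\tilde t(z),s).$$
The function $\tilde t$ is $C^\infty$ on level $0$, and its derivatives of
positive order are bounded. Consequently,
\begin{equation}\label{Hn}
\|H_n\|_{C^k}\leq c_k\,a_n\,\epsilon_n^{-k}\|\phi_n\|_{C^k}
\leq c_k\,2^{-n}a_n\Lambda_n\qquad\text{for }n\geq k.
\end{equation}
The essential property of the construction is
\begin{equation}\label{key}
H_n(z)\neq0\ \Longrightarrow\ |w_j|\geq a_j/2\quad
\text{for all $j<n$ in the block of $n$.}
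\end{equation}
Indeed, $H_n(z)\neq0$ implies $\phi_j(s)=1$ and
$t\leq\tilde t(z)<\epsilon_n\leq\epsilon_{j+1}\leq\epsilon_j/2$. Thus
$h_j(t,s)=a_j$ and $g_j<\epsilon_{j+1}$, which forces $|w_j-a_j|<a_j/2$.

\medskip
{\it Step 2: The map $H=\sum H_ne_n$ is sc-smooth.} Fix $m\geq0$ and a
point of $C_m$, and let ${\mathcal U}\subset C_m$ be the open ball of
radius $1/4$ around it. For all $j$ in sufficiently late blocks we have
$\Lambda_j^m|w_j|<1/2$ on ${\mathcal U}$. We apply \eqref{key} with
$j=(\nu,m,0)$, for which $a_j=\Lambda_j^{-m}$. It shows that all but
finitely many of the $H_n$ with $\mu<m$ vanish on ${\mathcal U}$. The terms
with $\mu\geq m$ satisfy
$$\Lambda_n^m|H_n(z)|\leq\begin{cases}
2^{-n}&\text{if }\mu>m,\\
2^{-\nu}&\text{if }\mu=m,\ i=\nu,\\
4\Lambda_{n-1}^m|w_{n-1}|&\text{if }\mu=m,\ i<\nu.\end{cases}$$
The last line follows from \eqref{key} with $j=n-1=(\nu,m,i+1)$. Hence the
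series converges in $W_m$, uniformly on compact subsets of ${\mathcal U}$,
and $H$ is $\ssc^0$.

If $m\geq1$, then \eqref{Hn} gives
$\|H_n\|_{C^k}\,|e_n|_{m-1}\leq c_k2^{-n}$ for $\mu\geq m$ and $n\geq k$.
So $H$ coincides on ${\mathcal U}$ with a $C^\infty$-map $C_0\to W_{m-1}$.
It follows that $H$ is $\ssc^1$ and that $H:C_m\to W_{m-1}$ is $C^\infty$.
By Lemma \ref{crit}, $H$ is sc-smooth.

\medskip
{\it Step 3: The retraction.} The sc-smooth map
$r(z)=(\tilde t(z),s,H(z))$ sends $C$ into
$$O=\{(t,s,w)\in C\ |\ w_n=h_n(t,s)\text{ for all }n\}.$$
On $O$ all $g_n$ vanish, so that $r$ is a retraction onto $O$. Locally in
$\{t>0\}$ only finitely many $h_n$ are nonzero, which proves (i). If
$s\in A$, all $h_n(0,s)$ vanish. If $s\notin A$, then $h_n(0,s)=1$ for
infinitely many $n=(\nu,0,0)$, and this sequence does not lie in $W_0$.
This proves (ii). Each individual $g_n$ and $H_n$ vanishes near a point
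$x=(0,s,0)$ with $s\in A$. If $x$ is on level $1$, we obtain
$Dr(x)(\delta t,\delta s,\delta w)=(\delta t,\delta s,0)$, and (iii)
follows.
\end{proof}

\begin{cor}\label{nontame}
Let $A\subset\R$ be closed, with $\emptyset\neq A\neq\R$. There is an
M-polyfold $X$, consisting of smooth points with two-dimensional tangent
spaces, such that the following holds for every $m\geq0$. The boundary of
$X^m$ is homeomorphic to $A$, its complement is sc-diffeomorphic to an open
half-plane, and $X^m$ has no tame atlas. In particular, $X^m$ has no atlas
modeled on splicing cores.
\end{cor}
\begin{proof}
Take $X=O$ from Theorem \ref{wild} with $F=\R$. From
$\kappa\leq d_{X^m}\leq d_C$ we get
$\partial(X^m)=\{0\}\times A\times\{0\}$. Let $a\in A$ be a point which is
not interior to $A$, and suppose that $X^m$ has a chart around $x=(0,a,0)$
with a tame retraction $\rho$. The smooth vector $h=(0,1,0)$ lies in
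$T^R_xX$. In the chart, the path $\lambda\mapsto\rho(x+\lambda h)$ is
therefore defined for small $\lambda$ of both signs. It has the velocity
$h$ at $\lambda=0$, and the number of vanishing coordinates is constant
along it. By Proposition \ref{tame}, $\kappa=1$ along this path. Its
$s$-coordinate is thus a smooth path in $A$ which passes through $a$ with
velocity $1$. This contradicts the choice of $a$.
\end{proof}

\begin{rem}
The identity $d_{X^m}=\kappa$ of Theorem \ref{corner} does not extend from
$X_{m+1}$ to $X_m$. In Theorem \ref{wild} take $F$ infinite-dimensional and
$A=\{s\}$, where $s\in F_m\setminus F_{m+1}$ and $m\geq1$. Then
$\kappa(0,s,0)=1$. But $\kappa$ vanishes on $O_{m+1}$, so that $O^m$ has no
boundary by Theorem \ref{boundary}. Together with Theorem \ref{triples},
this shows that both restrictions in that identity, $m\geq1$ and
$x\in X_{m+1}$, are necessary.
\end{rem}

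\end{document}
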